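\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title{\textbf{Faithfully flat descent through subobjects}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the descent theorem of To\"en and
Vaqui\'e: a pseudo functor $M$ whose inverse images have conservative right
adjoints, compatible with base change, is a stack for the $M$-faithfully flat
topology. For a finite covering, every descent datum is a locally split
subobject of an effective one, such subobjects descend, and morphisms descend
because their graphs do. Infinite coverings follow formally. The proof uses
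neither comonads nor simplicial objects.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of \cite[Thm.~2.5]{tv}, the
descent theorem on which To\"en and Vaqui\'e base their theory of schemes
relative to a symmetric monoidal category. It concerns a pseudo functor
$M:T^{op}\to Cat$, to be thought of as $Spec\,A\mapsto A\mbox{-}Mod$, and
asserts that for each $M$-faithfully flat family $\{p_i:U_i\to X\}$ the functor
$$P:M(X)\longrightarrow Desc(U/X,M)$$
is an equivalence. The categories $M(X)$ need not be additive, and the family
need not be finite.

\begin{center} \textit{Earlier proofs} \end{center}

For modules over rings the theorem is Grothendieck's \cite[Exp.~VIII]{sga}. The
proof in \cite{tv} describes descent data by means of the fundamental groupoid
of the nerve of the covering. It constructs a right adjoint of $P$, uses the
compatibility of this adjoint with flat base change to reduce to a covering
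with a section, and then contracts the nerve.

The shortest other route known to us goes through two theorems. That of
B\'enabou and Roubaud \cite{br} identifies descent data with coalgebras over a
comonad, and that of Beck \cite[VI.7]{ml} identifies these coalgebras with
objects of $M(X)$ (see \cite[\S 2.3]{bo} for the use of Beck's theorem over
semirings). The deduction is quick, but the work lies in the two theorems
quoted. For the first, one must match the cocycle condition with
coassociativity, which involves comparing a composite of base change morphisms
with the comultiplication. Kahn \cite{ka} does this by direct computation,
Obradovi\'c \cite{ob} with string diagrams, and Lucatelli Nunes \cite{ln} by
commuting two pseudo-Kan extensions. For the second, one constructs an adjoint
of the comparison functor and shows, using split equalizers, that its unit and
counit are invertible.

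\begin{center} \textit{Descent through subobjects} \end{center}

We replace these two theorems by two statements about a finite covering, each
with a proof of a few lines.
\begin{itemize}
\item Every descent datum $x$ has a morphism to some $Pa$ which is a split
monomorphism on each $U_i$ (Lemma \ref{embed}).
\item Every such morphism comes from a subobject of $a$ (Lemma \ref{sub}).
\end{itemize}
Together they say that $P$ is essentially surjective. The second one, applied
to a graph, also says that $P$ is full. We therefore need no comultiplication,
no adjoint of $P$, and no preliminary study of coverings with a section. Base
change morphisms are never composed with one another. In these two lemmas they
enter only through one bijection between sets of morphisms (Lemma \ref{bc}).

The ideas have classical sources. To embed an object in its restriction of
scalars, to descend invariant subobjects, and to treat morphisms through their
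graphs is the method of Galois descent for varieties, which goes back to Weil
\cite{we} (see \cite{mi} for an exposition). Recognizing an equivalence from
conservativity and from its effect on subobjects is familiar in categorical
logic \cite{mr}. The embedding of Lemma \ref{embed} is the coaction of the
comonadic approach, and the equalizer of Lemma \ref{sub} is a form of
Grothendieck's. Our contribution is to observe that Weil's plan works in the
generality of \cite{tv}, and that it makes the machinery above unnecessary.

\begin{center} \textit{What is not done here} \end{center}

We do not reprove the theorems of Beck or of B\'enabou and Roubaud, which also
apply to morphisms that are not flat. Nor do we consider the homotopical
descent question raised in \cite[\S 5.1]{tv}.

\bigskip

\textbf{Convention:} The canonical isomorphisms $(pq)^*\simeq q^*p^*$ and
$id^*\simeq id$ are suppressed, as coherence for pseudo functors permits.
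Questions of size are ignored.

\section{Faithfully flat descent}

In this section we recall the setting, prove the theorem, and specialize it to
modules. No result of \cite{tv} is used.

\subsection{The topology attached to a pseudo functor}

Let $T$ be a category with finite limits and $M:T^{op}\to Cat$ a pseudo
functor. We write $p^*$ for $M(p)$ and assume the following.

\begin{hyp}\label{h}
\begin{enumerate}
\item Each category $M(X)$ has finite limits.
\item Each functor $p^*$ has a conservative right adjoint $p_*$. The counit is
denoted by $\varepsilon:p^*p_*\Rightarrow id$.
\item For each cartesian square
$$\xymatrix{
Y\times_XU \ar[r]^-{g} \ar[d]_-{q} & U \ar[d]^-{p} \\
Y \ar[r]_-{f} & X}$$
and each $z\in M(U)$, the morphism $\chi:f^*p_*z\to q_*g^*z$ adjoint to
$$g^*\varepsilon:q^*f^*p_*z=g^*p^*p_*z\longrightarrow g^*z$$
is invertible.
\end{enumerate}
\end{hyp}

This is \cite[Hyp.~2.1]{tv}, except that all limits and colimits are required
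there in $(1)$.

To lighten the formulas, an object or a morphism keeps its name after pullback,
and we say \emph{over $Y$} to indicate that a formula is read in $M(Y)$. With
this notation condition $(3)$ takes the following form.

\begin{lem}\label{bc}
Let $p:U\to X$ and $f:Y\to X$ be morphisms, $y\in M(Y)$ and $z\in M(U)$. The map
$$Hom_{M(Y)}(y,p_*z)\longrightarrow Hom_{M(Y\times_XU)}(y,z),
\qquad u\mapsto \varepsilon u,$$
is bijective.
\end{lem}

\textit{Proof:} Written in full, it sends $u:y\to f^*p_*z$ to
$g^*\varepsilon\circ q^*u$. By the definition of $\chi$, this is the morphism
adjoint to $\chi\circ u$, and $\chi$ is invertible. \hfill $\Box$

\begin{df}\label{cover}
A morphism $p$ of $T$ is \emph{$M$-flat} if $p^*$ preserves finite limits. A
family $\{p_i:U_i\to X\}_{i\in I}$ is \emph{$M$-faithfully flat} if all the
$p_i$ are $M$-flat and the functors $\{p_j^*\}_{j\in J}$ are jointly
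conservative for some finite $J\subset I$.
\end{df}

The next statement is \cite[Prop.~2.4]{tv}. We include a proof for completeness.

\begin{prop}\label{top}
The $M$-faithfully flat families form a pretopology on $T$.
\end{prop}

\textit{Proof:} The axioms on isomorphisms and composition are immediate. Pull
back a family $\{p_i\}$ along $f:Y\to X$, and let $q_i$ and $f_i$ be the
projections of $Y\times_XU_i$ to $Y$ and $U_i$. Then
$(f_i)_*q_i^*\simeq p_i^*f_*$. The functors on the right preserve finite
limits, and those with $i\in J$ are jointly conservative. As $(f_i)_*$
preserves limits and is conservative, the $q_i^*$ have the same two properties.
\hfill $\Box$ \\

The topology so obtained is the \emph{$M$-faithfully flat topology}.

\subsection{The descent theorem}

Fix an $M$-faithfully flat family $\{p_i:U_i\to X\}_{i\in I}$, and put
$U_{ij}=U_i\times_XU_j$ and $U_{ijk}=U_i\times_XU_j\times_XU_k$. On these
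products, lower indices specify the factors from which an object or a morphism
is pulled back. Different letters refer to different factors, even when they
take the same value in $I$.

A \emph{descent datum} $x$ consists of objects $x_i\in M(U_i)$ and isomorphisms
$\phi_{ij}:x_i\to x_j$ over $U_{ij}$, with $\phi_{jk}\phi_{ij}=\phi_{ik}$ over
$U_{ijk}$. The restriction of $\phi_{ii}$ to the diagonal is then invertible
and idempotent, hence is the identity. A morphism from $(x_i,\phi_{ij})$ to
$(y_i,\psi_{ij})$ is a family $u_i:x_i\to y_i$ with
$\psi_{ij}u_i=u_j\phi_{ij}$ over $U_{ij}$. This defines the category
$Desc(U/X,M)$, and the functor
$$P:M(X)\longrightarrow Desc(U/X,M)$$
sends $a$ to the objects $p_i^*a$, glued by identities. Thus a morphism
$m:x\to Pa$ is a family $m_i:x_i\to p_i^*a$ such that
\begin{equation}\label{comp}
m_i=m_j\phi_{ij}\quad\mbox{over } U_{ij}.
\end{equation}
We call $m$ \emph{locally split} if each $m_i$ has a retraction
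$r_i:p_i^*a\to x_i$. No compatibility between the $r_i$ is required.

By Proposition \ref{top} the morphisms $U_{ij}\to X$ are $M$-flat, as are the
$p_i$. The description (\ref{comp}) therefore shows that $P$ preserves finite
products.

To say that $M$ is a stack is to say that $P$ is an equivalence for every
family of the pretopology (see \cite[\S 4.1]{vi}).

\begin{thm}[To\"en--Vaqui\'e]\label{main}
Under Hypothesis \ref{h}, the functor $P$ is an equivalence for every
$M$-faithfully flat family. In other words, $M$ is a stack for the
$M$-faithfully flat topology.
\end{thm}

\textit{Proof:} Until the last paragraph of the proof we suppose that $I$ is
finite. We write $\varepsilon_j$ for the counit of $(p_j^*,(p_j)_*)$.

\begin{lem}\label{embed}
Every descent datum $x$ has a locally split morphism $m:x\to Pa$ for some
$a\in M(X)$.
\end{lem}

\textit{Proof of the lemma:} Fix $j$ and put $a^j=(p_j)_*x_j$. By Lemma
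\ref{bc} there is, for each $i$, a morphism $m^j_i:x_i\to p_i^*a^j$ with
$$\varepsilon_jm^j_i=\phi_{ij}\quad\mbox{over } U_{ij}.$$
Over $U_{ikj}$ the cocycle condition gives
$$\varepsilon_jm^j_k\phi_{ik}=\phi_{kj}\phi_{ik}=\phi_{ij}=\varepsilon_jm^j_i.$$
Lemma \ref{bc}, with $Y=U_{ik}$, lets us cancel $\varepsilon_j$. So
$m^j_k\phi_{ik}=m^j_i$ over $U_{ik}$, and we have a morphism $m^j:x\to Pa^j$.
Restricting the defining equation of $m^j_j$ to the diagonal of $U_{jj}$ gives
$\varepsilon_jm^j_j=id$ over $U_j$.

Take $a=\prod_ja^j$ and $m=(m^j)_j:x\to Pa$. The projection to $p_i^*a^i$,
followed by $\varepsilon_i$, is a retraction of $m_i$. \hfill $\Box$

\begin{lem}\label{sub}
If $m:x\to Pa$ is locally split, there are a morphism $\iota:b\to a$ in $M(X)$
and an isomorphism $\theta:Pb\to x$ such that $m\theta=P\iota$.
\end{lem}

\textit{Proof of the lemma:} Choose retractions $r_j$ of the $m_j$. Let
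$\alpha^j,\beta^j:a\to(p_j)_*p_j^*a$ be adjoint to the endomorphisms $id$ and
$m_jr_j$ of $p_j^*a$, so that
$$\varepsilon_j\alpha^j=id,\qquad \varepsilon_j\beta^j=m_jr_j
\qquad\mbox{over } U_j.$$
Let $\iota:b\to a$ be the simultaneous equalizer of the pairs
$(\alpha^j,\beta^j)$, $j\in I$. This is a finite limit, so $p_i^*\iota$ is the
simultaneous equalizer of the same pairs over $U_i$. We show that $p_i^*\iota$
and $m_i$ factor through each other.

Put $\theta_i=r_i\iota:p_i^*b\to x_i$. Over $U_i$ we have
$$m_i\theta_i=\varepsilon_i\beta^i\iota=\varepsilon_i\alpha^i\iota=\iota.$$
In the other direction, (\ref{comp}) gives over $U_{ij}$
$$\varepsilon_j\beta^jm_i=m_jr_jm_j\phi_{ij}=m_j\phi_{ij}=m_i
=\varepsilon_j\alpha^jm_i.$$
By Lemma \ref{bc}, with $Y=U_i$, we get $\beta^jm_i=\alpha^jm_i$ over $U_i$ for
every $j$. Hence $m_i$ factors through $p_i^*\iota$. Both are monomorphisms, so
$\theta_i$ is invertible. Finally, over $U_{ij}$,
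$$\phi_{ij}\theta_i=r_jm_j\phi_{ij}\theta_i=r_jm_i\theta_i=r_j\iota=\theta_j,$$
so the $\theta_i$ form an isomorphism of descent data. \hfill $\Box$ \\

The two lemmas show that $P$ is essentially surjective.

To see that $P$ is full, let $u:Pa\to Pa'$ be a morphism. Its graph
$(id,u):Pa\to P(a\times a')$ is split by the first projection. Lemma \ref{sub}
gives $(s,t):b\to a\times a'$ and an isomorphism $\theta:Pb\to Pa$ with
$\theta=Ps$ and $u\theta=Pt$. Since $P$ is conservative, $s$ is invertible, and
$u=P(ts^{-1})$.

To see that $P$ is faithful, suppose $Pv=Pw$. The equalizer of $v$ and $w$
becomes invertible over each $U_i$. It is therefore invertible, and $v=w$. This
proves the theorem for finite families. \\

Now let $I$ be arbitrary and let $J$ be as in Definition \ref{cover}. For
$K\subset I$, write $D_K$ for the category of descent data of the subfamily
indexed by $K$. If $K$ is finite and contains $J$, then $M(X)\to D_K$ and
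$M(X)\to D_J$ are equivalences, and hence so is the restriction $D_K\to D_J$.
Given $x,y\in D_I$, a morphism between their restrictions to $J$ thus extends
uniquely to each such $K$. These extensions agree by uniqueness. They define a
morphism $x\to y$, because each condition to be checked involves only two
indices. So the restriction $R:D_I\to D_J$ is fully faithful. As $RP$ is an
equivalence, $R$ is also essentially surjective. Therefore $R$ is an
equivalence, and so is $P$. \hfill $\Box$

\begin{rmk}
\emph{The conservativity of the $p_*$ serves to define the topology, but is not
needed for $P$ to be an equivalence. We used it only to know that the functor
$a\mapsto Hom_{M(U_{ij})}(x_i,a)$ preserves finite products. This also follows
from Lemma \ref{bc}, which identifies the functor with
$a\mapsto Hom_{M(U_i)}(x_i,p_i^*(p_j)_*p_j^*a)$.}
\end{rmk}

\subsection{Modules over commutative monoids}

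We finish by recovering the consequence used in \cite{tv} to define relative
schemes. Let $(C,\otimes,\mathbf{1})$ be a complete and cocomplete closed
symmetric monoidal category, and $Comm(C)$ its category of commutative monoids.
Take $T=Comm(C)^{op}$ and $M(Spec\,A)=A\mbox{-}Mod$. Hypothesis \ref{h} holds:
$p_*$ is restriction of scalars, and $\chi$ is the canonical isomorphism
$N\otimes_AA'\simeq N\otimes_B(B\otimes_AA')$ for a $B$-module $N$. The
resulting topology is called the \emph{fpqc topology}.

\begin{cor}
For the fpqc topology, modules form a stack and representable presheaves are
sheaves.
\end{cor}

\textit{Proof:} The first assertion is Theorem \ref{main}. For the second, take
a covering $\{A\to A_i\}$. The full faithfulness of $P$, applied to morphisms
$A\otimes c\to A$ for all $c\in C$, says that
$$A\longrightarrow\prod_iA_i\rightrightarrows\prod_{i,j}A_i\otimes_AA_j$$
is an equalizer in $C$. It is then an equalizer in $Comm(C)$, and applying
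$Hom(B,-)$ gives the sheaf condition for $Spec\,B$. \hfill $\Box$

\end{document}
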